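\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{Non-Commuting Electric and Magnetic Soft Charges without Singular Gauge Transformations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known central term between the electric and magnetic soft charges of Maxwell theory vanishes unless the gauge parameters are singular, and its physical status has remained open. We construct a local boundary action for which both sets of charges generate physical symmetries and fail to commute for smooth parameters. Every central term $\oint K^{ij}\partial_if\,\partial_jg$ is obtained, also in the presence of charged matter. For the free field we prove that the initial value problem is well posed, with positive conserved energy. One choice of $K$ gives the known $U(1)$ current algebra. Another gives a new algebra, $\{Q^E_f,Q^B_g\}=k\oint df\wedge *dg$, which we realize at null infinity together with the Poincar\'e and duality generators. We prove that this is the only central extension of the full symmetry algebra. In a cavity the level $k$ is measurable: it fixes the velocity of a surface photon of definite helicity.
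\end{abstract}

\section{Introduction}

Large gauge transformations (LGT) act non-trivially on the boundary of spacetime, and their charges organize the infrared physics of gauge theories \cite{Strominger}. Four dimensional Maxwell theory has two families of such soft charges, electric $Q^E_f$ and magnetic $Q^B_g$, labeled by functions on the boundary sphere \cite{StromingerMag,CL}. Hosseinzadeh, Seraj and Sheikh-Jabbari \cite{HSS}, and independently Freidel and Pranzetti \cite{FP}, found that
\be\label{old}
\{Q^E_f,Q^B_g\}=\oint df\wedge dg .
\ee
For the singular parameters $z^n$ this is a $U(1)$ current algebra. The bracket has since been derived from homological edge modes \cite{MT}, from BF theory \cite{GJOP} and from the asymptotic field equations \cite{PS}. It has also been traced to the mixed anomaly of the one-form symmetries \cite{Tizzano,Brennan}.

The integrand of \eqref{old} is exact, so the bracket vanishes for all smooth parameters. Henneaux and Troessaert found no central term in the duality symmetric Hamiltonian theory \cite{HT}. Shimizu and Sugishita observed that singular transformations change the action, and asked whether any boundary condition makes both charges physical and gives a non-trivial central charge \cite{SS1}. They later found boundary conditions with both charges physical, but the central term again vanishes for smooth parameters, and they left its significance open \cite{SS2}. There is a second difficulty. As we recall in section \ref{sec:duality}, a non-zero bracket \eqref{old} cannot sit in one Lie algebra with a generator of duality rotations. In \cite{HSS} that generator accordingly maps between two different ``pictures''.

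In this paper we remove both difficulties. Our results are as follows.
\begin{enumerate}
\item For any smooth tensor $K^{ij}$ on the boundary sphere there is a local action for which smooth electric and magnetic LGT are symmetries, with
\be\label{general}
\{Q^E_f,Q^B_g\}=\oint K^{ij}\,\partial_if\,\partial_jg .
\ee
The bulk theory may be non-linear and may contain charged matter. For the free field the dynamics is well posed, and the energy is positive and conserved. This answers the question of \cite{SS1} affirmatively. A particular $K$ gives the current algebra of \cite{HSS} without any singularity.
\item For every real $k$ there is a phase space at null infinity on which the Poincar\'e generators, the duality generator and the soft charges close into a single algebra, with
\be\label{new}
\{Q^E_f,Q^B_g\}=k\oint df\wedge *dg .
\ee
\item Up to redefinitions, \eqref{new} is the only central extension of that algebra.
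\item At a finite boundary, $k$ can be read off from the photon spectrum.
\end{enumerate}

We borrow the boundary dual potential from \cite{FP}, and the idea of treating time and space differently on the boundary from \cite{BLW,soft}. That the duality symmetric symplectic form admits a corner term with a constant coefficient was noted in \cite{HT}. The new ingredient is to promote this coefficient to a tensor field in a boundary action. Central terms with smooth parameters are known between electric charges and other generators, such as logarithmic gauge transformations \cite{FHT} or zero mode shifts on null boundaries \cite{DMMV}. Ours is between the electric and magnetic LGT themselves.

Section \ref{sec:finite} treats a boundary at finite distance and section \ref{sec:null} treats null infinity. In section \ref{sec:dual} we include duality and Poincar\'e symmetry, prove uniqueness and compute the cavity spectrum. Section \ref{sec:disc} discusses the results and their limits. The functional analysis is collected in appendix \ref{app}.

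\paragraph{Notations and conventions.} Space $\Sigma\subset\mathbb R^3$ is a smooth bounded region diffeomorphic to a ball, with boundary $S$, and $\oint$ is the integral over $S$. The exterior derivative $d$ is spatial and a dot is a time derivative. The Hodge stars of $\Sigma$ and $S$ are $\star$ and $*$. In equations on $S$, bulk forms are understood to be pulled back. The field strengths are $E=dA_0-\dot A$ and $B=dA$.

If $\kappa$ is a field of linear maps on the one-forms of $S$, we define $\kappa^\dagger$ and $\tk$ by
\be
\kappa a\wedge b=a\wedge\kappa^\dagger b,\qquad \tk=1-\kappa^\dagger .
\ee
In two dimensions $\kappa^\dagger=\tr\kappa-\kappa$, so that $*^\dagger=-*$. We call $\kappa$ \emph{admissible} if it is smooth and both $\kappa$ and $1-\kappa$ are invertible everywhere.

A function $Q$ on phase space generates the vector field $X$ if $\delta Q=\Omega(X,\delta)$, and then $\{Q,F\}=X(F)$. All gauge parameters are smooth.

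\section{Soft charges at a finite boundary}\label{sec:finite}

Let $L$ be a gauge invariant first order Lagrangian for the gauge field and matter fields $\psi$, written as a three-form on $\Sigma$. Its variation
\be
\delta L=D\wedge\delta E-H\wedge\delta B+\rho\,\delta A_0+J\wedge\delta A+(\text{terms in }\delta\psi)
\ee
defines $D,H,\rho$ and $J$. For the free field $D=\star E$, $H=\star B$ and $\rho=J=0$. We assume that matter is reflected at the wall. That is, it obeys gauge invariant boundary conditions under which its boundary variation vanishes and $J=0$ on $S$.

We introduce a one-form $C$ on $S$, fix a smooth time independent $\kappa$, and consider
\be\label{action}
\mathcal S=\int dt\int_\Sigma L+\int dt\oint\,(\kappa\dot A-dA_0)\wedge C .
\ee
No condition is imposed on $\delta A_0$, $\delta A$ or $\delta C$. The bulk equations are $dD=\rho$, $\dot D=dH-J$ and the matter equations. After integrating by parts, the rest of the variation is
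\be
\int dt\,\Big\{\dot\Theta+\oint\Big[(D+dC)\,\delta A_0+(H+\kappa^\dagger\dot C)\wedge\delta A+(\kappa\dot A-dA_0)\wedge\delta C\Big]\Big\},
\ee
with the symplectic potential
\be\label{theta}
\Theta=-\int_\Sigma D\wedge\delta A+\Theta_\psi+\oint\kappa\,\delta A\wedge C .
\ee
Hence $\Omega=\delta\Theta$ is conserved, and the boundary equations are
\be\label{bc}
D=-dC,\qquad H=-\kappa^\dagger\dot C,\qquad \kappa\dot A=dA_0\qquad\text{on }S .
\ee
The first identifies $C$ with the dual potential.\footnote{It also sets the total charge to zero. For total charge $q$, add $-\int dt\oint A_0\,\nu$ to the action, where $\nu$ is a fixed two-form with $\oint\nu=q$. Then $D=\nu-dC$, and $Q^E_f$ below is shifted by the constant $\oint f\nu$.}

It follows from \eqref{bc} that on $S$
\be\label{closed}
E=-(1-\kappa)\dot A,\qquad d(\kappa\dot A)=0,\qquad d(\tk\dot C)=-\dot D+dH=J=0 .
\ee
Closed one-forms on $S$ are exact, so the total Poynting flux vanishes:
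\be
\oint E\wedge H=\oint(1-\kappa)\dot A\wedge\kappa^\dagger\dot C=\oint\kappa\dot A\wedge\tk\dot C=0 .
\ee

For $\kappa=0$ we recover the dynamical edge mode condition of \cite{BLW}. For $\kappa=1$ the boundary term is a BF coupling with $C_0=0$, of the type used for magnetic edge modes in \cite{SS1}.

\subsection{Electric and magnetic soft charges}

\paragraph{Electric charges.} Let $X_f$ be the gauge transformation $A\to A+df$ of the bulk fields, with $C$ fixed and $\dot f=0$. It leaves both \eqref{action} and \eqref{theta} invariant, so its generator is $-\Theta(X_f)$. The bulk part is the usual $\int(D\wedge df+\rho f)=\oint fD$. Adding the corner part and using $D=-dC$, we find
\be\label{QE}
Q^E_f=\oint fD-\oint\kappa\,df\wedge C=\oint df\wedge\tk C .
\ee

\paragraph{Magnetic charges.} Let $\tilde X_g$ be the shift $C\to C+dg$, with $\dot g=0$. It changes the Lagrangian by the total time derivative of $\oint\kappa A\wedge dg$, so it is also a symmetry. From \eqref{theta}, $\Omega(\tilde X_g,\delta)=\oint\kappa\,\delta A\wedge dg$, and therefore
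\be\label{QB}
Q^B_g=\oint\kappa A\wedge dg .
\ee
For $\kappa=1$ this is the magnetic charge of \cite{HSS}. By \eqref{closed}, both families are conserved.

\paragraph{Algebra of charges.} The charge $Q^E$ depends only on $C$, and $Q^B$ only on $A$. Acting on them with $X_f$ and $\tilde X_g$ gives
\be\label{algebra}
\boxed{\ \{Q^E_f,Q^E_g\}=\{Q^B_f,Q^B_g\}=0,\qquad \{Q^E_f,Q^B_g\}=\oint\kappa\,df\wedge dg .\ }
\ee
As a check, $\tilde X_g(Q^E_f)=\oint(1-\kappa)df\wedge dg$ is minus the last expression, because $\oint df\wedge dg=0$.

Pointwise, $\kappa\,df\wedge dg$ is the most general bilinear expression in $df$ and $dg$. Adding a real constant to $\kappa$ does not change \eqref{algebra}, and a large constant makes $\kappa$ admissible. Thus \emph{every central term \eqref{general} is produced by an admissible $\kappa$.}

The central term vanishes identically if and only if $d(\kappa\,df)=0$ for all $f$. The second derivatives of $f$ then force $\kappa$ to be a scalar, and the first derivatives force this scalar to be constant. So the constant scalars, which are the couplings considered previously, are exactly those with no central term.

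\paragraph{Why the charges are not bare fluxes.} The charges \eqref{QE} and \eqref{QB} contain the potentials, and this cannot be avoided at a finite boundary. Suppose that, for some boundary condition, the magnetic charge were $\oint gB=\int_\Sigma dg\wedge B$ and the energy bounded $\int|B|^2$. This charge would be bounded on each energy level. The one-parameter symmetry group generated by $Q^E_f$ preserves the energy but changes $Q^B_g$ at the constant rate $\{Q^E_f,Q^B_g\}$. The rate would have to be zero.

\subsection{The current algebra from smooth parameters}\label{sec:KM}

Let $z$ be a stereographic coordinate on $S$. Take $\kappa$ to be a smooth scalar $\sigma(|z|)$ that decreases from $3$ for $|z|\le r_1$ to $2$ for $|z|\ge r_2$, where $0<r_1<r_2$. This $\kappa$ is admissible, and
\be
\{Q^E_f,Q^B_g\}=-\oint d\sigma\wedge f\,dg=-\int_{r_1}^{r_2}dr\,\sigma'(r)\int_{|z|=r}f\,dg .
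\ee
For $n\in\mathbb Z$, let $f_n$ be any smooth complex function on $S$ that equals $z^n$ on the annulus $r_1\le|z|\le r_2$. The contour integral is then independent of $r$, and
\be\label{KM}
\{Q^E_{f_n},Q^B_{f_m}\}=2\pi i\,m\,\delta_{n+m,0}.
\ee
This is the current algebra of \cite{HSS}, with the same level. It does not depend on the profile $\sigma$ or on how the $f_n$ are extended. Each generator now comes from a smooth symmetry of the action, so the objection of \cite{SS1,SS2} does not apply.

\subsection{On-shell phase space and well-posedness}\label{sec:wp}

We now show that \eqref{bc} is neither over- nor underdetermined. Consider the free field with admissible $\kappa$. Since $dD=0$, we can extend $C$ into $\Sigma$ with $D=-dC$, uniquely up to gauge transformations that vanish on $S$. Then $d(\dot C+H)=0$ defines a function $C_0$, and the equations become
\be\label{sym}
\begin{aligned}
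E&=-\star dC=dA_0-\dot A, & H&=\star dA=dC_0-\dot C &&\text{in }\Sigma,\\
\kappa\dot A&=dA_0, & \tk\dot C&=dC_0 &&\text{on }S .
\end{aligned}
\ee
For $X_i=(A_i,C_i)$ the symplectic form is
\be\label{Omega}
\Omega(X_1,X_2)=h(A_2,C_1)-h(A_1,C_2),
\ee
where
\be\label{h}
h(A,C)=\int_\Sigma A\wedge dC+\oint\kappa A\wedge C=\int_\Sigma dA\wedge C-\oint A\wedge\tk C .
\ee
Constant scalar $\kappa$ gives the family of symplectic forms in \cite{HT}.

\paragraph{The phase space.} Let $\sH$ be the space of one-forms on $\Sigma$ with $A,dA\in L^2$, and let $\sT$ be the space of their boundary values (appendix \ref{app}). We define
\be
\cP=\{(A,C)\in\sH^2:\ \kappa A\in\sT,\ \tk C\in\sT\}\,\big/\,\{(df,dg):\ f,g\in H^1_0(\Sigma)\}.
\ee
This space contains all smooth data, and \eqref{h} holds on it by \eqref{green} and \eqref{adj}. We write $U=(E,H)=(-\star dC,\star dA)$ and denote the $L^2$ product by $(\cdot\,,\cdot)$. The energy is $\mathcal H=\frac12(U,U)$.

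The form $\Omega$ is non-degenerate on $\cP$. If $h(A,C')=0$ for all smooth $C'$, the second expression in \eqref{h} gives $dA=0$ in $\Sigma$ and $(1-\kappa)A=0$ on $S$. So $A=df$ with $f\in H^1_0$. If $h(A',C)=0$ for all smooth $A'$, the first expression gives $dC=0$ in $\Sigma$ and $\kappa^\dagger C=0$ on $S$, with the same conclusion. In particular, \emph{every electric or magnetic LGT with non-constant boundary parameter is a physical symmetry.}

\paragraph{Existence and uniqueness.} By a solution we mean a curve in $\cP$ for which $U(t)$ is continuous in $L^2$ and the time integral of \eqref{sym} holds. Explicitly, put $a=A(t)-A(0)$, $c=C(t)-C(0)$ and $W=(W_E,W_H)=\int_0^tU$. We require that for some $\Lambda,\tilde\Lambda\in H^1(\Sigma)$
\be\label{weak}
a=d\Lambda-W_E,\quad c=d\tilde\Lambda-W_H\quad\text{in }\Sigma,\qquad \kappa a=d\Lambda,\quad \tk c=d\tilde\Lambda\quad\text{on }S .
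\ee

Define $w=\kappa(1-\kappa)^{-1}$ and $\tilde w=\tk(1-\tk)^{-1}=(w^\dagger)^{-1}$. Let $M$ be the operator
\be\label{M}
M(E,H)=(\star dH,-\star dE),\qquad \operatorname{Dom}M=\{(E,H)\in\sH^2:\ d(wE)=d(\tilde wH)=0\text{ on }S\}.
\ee
We prove in appendix \ref{app} that $M$ is skew-adjoint on $L^2$. By Stone's theorem it generates a group of isometries $e^{tM}$.

Equations \eqref{weak} imply $wW_E=-d\Lambda$ and $\tilde wW_H=-d\tilde\Lambda$ on $S$. Together with the exterior derivative of the bulk equations, this gives
\be
W\in\operatorname{Dom}M,\qquad MW=U(t)-U(0).
\ee
The unique continuous solution of this equation is $U(t)=e^{tM}U(0)$ \cite[\S II.6]{EN}.

Conversely, take this $U(t)$. The forms $wW_E$ and $\tilde wW_H$ are closed on $S$. They therefore determine $\Lambda,\tilde\Lambda\in H^{1/2}(S)$ up to constants, and we extend these functions to $H^1(\Sigma)$. Define $a$ and $c$ by the bulk equations in \eqref{weak}. On $S$ we have $a=-(1+w)W_E=-(1-\kappa)^{-1}W_E$, so $\kappa a=d\Lambda$, and likewise $\tk c=d\tilde\Lambda$. Thus the curve stays in $\cP$. It has field strength $U(t)$ because $MW=U(t)-U(0)$. The freedom in the extensions is exactly what is divided out in $\cP$.

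\paragraph{Conservation laws.} The energy is conserved because $e^{tM}$ is an isometry. The soft charges are conserved because $\kappa a$ and $\tk c$ are exact on $S$. For any $X'\in\cP$, equations \eqref{h}, \eqref{weak} and \eqref{green} give $h(a,C')=(W_E,E')$ and $h(A',c)=-(W_H,H')$. Hence
\be
\Omega\big(X(t)-X(0),X'\big)=-(W,U'),
\ee
which is Hamilton's equation for $\mathcal H$ in integrated form. For two solutions, the change of $\Omega(X_1,X_2)$ between $t$ and $t+\epsilon$ is then
\be
-\Big(\int_t^{t+\epsilon}U_1,\;U_2(t+\epsilon)\Big)+\Big(U_1(t),\;\int_t^{t+\epsilon}U_2\Big)=o(\epsilon),
\ee
so $\Omega(X_1,X_2)$ is constant.

We have proved the following. \emph{For every admissible $\kappa$, each point of the symplectic space $\cP$ is the initial value of exactly one solution, defined for all times. The evolution preserves $\Omega$, the non-negative energy $\mathcal H$ and all the soft charges, which obey \eqref{algebra}.}

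\section{Soft charges at null infinity}\label{sec:null}

We now evaluate the same symplectic form on future null infinity $\cI^+$ of Minkowski space. In this section $S$ is the celestial sphere and a dot means $\partial_u$. A subscript $\pm$ denotes the limit $u\to\pm\infty$, that is, the value at $\cI^+_\pm$.

\subsection{Radiative phase space}

A point of the phase space $\cP_\cI$ is a pair of smooth $u$-dependent one-forms $(A,C)$ on $S$. We require that $\dot A$ and all its derivatives decay rapidly in $u$, and that
\be\label{scri}
\dot C=*\dot A,\qquad dA_+=dC_+=0 .
\ee
The first condition is the relation $H=*E$ for outgoing radiation. The second says that the free field has no flux at $\cI^+_+$. The memory $N=\int du\,\dot A$ is unrestricted. The fluxes at $\cI^+_-$ are $B=dA_-=-dN$ and $D=-dC_-=d*N$.

The values $A_-$ and $C_-$ are arbitrary and independent. Indeed, for any given pair, the Hodge decomposition on $S$ provides an $N$ with $dN=-dA_-$ and $d*N=-dC_-$.

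The outer boundary of $\cI^+$ is $\cI^+_-$. With the corresponding orientation, \eqref{h} becomes
\be\label{hscri}
h(A,C)=\int du\oint A\wedge\dot C+\oint\kappa A_-\wedge C_- ,
\ee
and we define $\Omega$ by \eqref{Omega}. All integrals converge. The first term gives the standard radiative symplectic form \cite{AS}.

For $X'=(A',*A')$ with $A'$ compactly supported in $u$,
\be\label{local}
\Omega(X,X')=2\int du\oint A'\wedge*\dot A .
\ee
The brackets of local radiative observables are therefore independent of $\kappa$.

\subsection{Charges and their algebra}

The LGT are the $u$-independent vectors $X_f=(df,0)$ and $\tilde X_g=(0,dg)$. Using $\oint df\wedge C_+=0$, we obtain
\be
\Omega(X_f,\delta)=-h(df,\delta C)=\oint df\wedge\tk\,\delta C_-,\qquad
\Omega(\tilde X_g,\delta)=h(\delta A,dg)=\oint\kappa\,\delta A_-\wedge dg .
\ee
So the charges are \eqref{QE} and \eqref{QB} evaluated at $\cI^+_-$, and they obey \eqref{algebra}. In particular, \eqref{KM} holds at null infinity with smooth parameters.

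For admissible $\kappa$ the form $\Omega$ is again non-degenerate. By \eqref{local} a null vector has $\dot A=0$, so by \eqref{scri} it is of the form $(df,dg)$. Then $Q^E_f+Q^B_g$ vanishes for all $A_-$ and $C_-$. This forces $(1-\kappa)df=\kappa^\dagger dg=0$, and hence $df=dg=0$.

\section{Duality, Poincar\'e symmetry and the soft charges}\label{sec:dual}

\subsection{Duality generating charge}\label{sec:duality}

Suppose that a generator $Q_\theta$ rotates the soft charges,
\be\label{rot}
\{Q_\theta,Q^E_f\}=Q^B_f,\qquad\{Q_\theta,Q^B_f\}=-Q^E_f .
\ee
If $\{Q^E_f,Q^E_g\}=0$, the Jacobi identity for $Q_\theta,Q^E_f,Q^E_g$ gives $\{Q^E_f,Q^B_g\}=\{Q^E_g,Q^B_f\}$. The central term must be symmetric in $f$ and $g$, whereas \eqref{old} is antisymmetric.

In our family, the exchange $(A,C)\to(C,-A)$ replaces $\kappa$ by $\tk$ in \eqref{sym}. For scalar $\kappa=\sigma$ it sends $\sigma$ to $1-\sigma$ and reverses the sign of \eqref{KM}. This matches the opposite signs of the electric and magnetic pictures of \cite{HSS}.

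The self-dual couplings are those with $\tk=\kappa$, or equivalently $\tr\kappa=1$. For them $h$ is symmetric, because
\be
h(A,C)-h(C,A)=\oint(\tr\kappa-1)\,A\wedge C .
\ee
This follows from \eqref{h} on $\cP$, and from \eqref{hscri} and $\oint A_+\wedge C_+=0$ on $\cP_\cI$. The rotation $X_\theta=(C,-A)$ then satisfies $\Omega(X_\theta,\delta)=-h(\delta A,A)-h(C,\delta C)$. It is generated by
\be
Q_\theta=-\tfrac12\big[h(A,A)+h(C,C)\big],
\ee
and \eqref{rot} follows by applying $X_\theta$ to \eqref{QE} and \eqref{QB}.

From now on we take
\be\label{kappak}
\kappa=\tfrac12-k\,*,\qquad k\in\mathbb R ,
\ee
which is admissible and self-dual. The charges are
\be
Q^E_f=\tfrac12\oint fD-k\oint df\wedge*C,\qquad Q^B_g=\tfrac12\oint gB+k\oint dg\wedge*A .
\ee
At $k=0$ they are half of the fluxes, as in \cite{HT}. Their bracket is \eqref{new}. For $k\neq0$ it is non-degenerate modulo constant parameters, since $\oint df\wedge*df>0$ for every real non-constant $f$. For each such $f$, the $iso(2)$ algebra spanned by $Q_\theta,Q^E_f,Q^B_f$ acquires a central term and becomes the Nappi--Witten algebra \cite{NW}.

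\subsection{Poincar\'e generators and the full algebra}

Poincar\'e transformations, and more generally BMS transformations, act on $\cI^+$ as
\be
(u,x)\mapsto\big(\omega(x)u+T(x),\,\phi(x)\big),
\ee
where $\phi$ is an orientation preserving conformal map of $S$ and $\omega>0$. They act on $(A,C)$ by pullback. The first term of \eqref{hscri} is invariant by a change of variables. The star $*$ on one-forms is conformally invariant, so \eqref{scri} and the corner term with \eqref{kappak} are invariant as well.

A linear map $Z$ on $\cP_\cI$ with $\Omega(ZX,X')+\Omega(X,ZX')=0$ is generated by $Q_Z=\frac12\Omega(ZX,X)$. For two such maps,
\be
\{Q_Z,Q_{Z'}\}=\Omega(Z'X,ZX)=-Q_{[Z,Z']} .
\ee
Let $\xi$ be a BMS vector field with angular part $Y$, and let $Q_\xi$ be the generator of $Z=-\cL_\xi$. For example, $Q_{\partial_u}=\int du\oint\dot A\wedge*\dot A$ is the usual energy. The Lie derivative commutes with $X_\theta$, and it can be integrated by parts in \eqref{QE} and \eqref{QB}. The non-vanishing brackets are therefore
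\be\label{full}
\boxed{\begin{aligned}
\{Q_\xi,Q_\eta\}&=Q_{[\xi,\eta]}, & \{Q_\xi,Q^{E,B}_f\}&=Q^{E,B}_{Y(f)},\\
\{Q_\theta,Q^E_f\}&=Q^B_f, & \{Q_\theta,Q^B_f\}&=-Q^E_f,\\
\{Q^E_f,Q^B_g\}&=k\oint df\wedge*dg .
\end{aligned}}
\ee
All of these generators are functions on the same phase space. The soft charges commute with the four-momentum.

\subsection{Uniqueness of the central extension}

Let $\mathfrak g=(\mathfrak{iso}(3,1)\oplus\mathbb R\theta)\ltimes V$ be the Lie algebra \eqref{full} at $k=0$, with $\xi$ restricted to Poincar\'e generators. Here $V=C^\infty(S)\otimes\mathbb R^2$ is the Abelian ideal of soft charges. Let $c$ be any continuous two-cocycle on $\mathfrak g$. Shifting the generators by constants changes $c$ by a coboundary $\mu([\cdot\,,\cdot])$, where $\mu$ is a linear functional.

\paragraph{Reduction to the soft sector.} Since $\operatorname{ad}\theta$ is invertible on $V$, a coboundary can be used to set $c(\theta,v)=0$ for all $v\in V$. The cocycle identity for $(\theta,\xi,v)$ then reads $c([v,\theta],\xi)=0$. Hence $c(V,\xi)=0$.

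The identity for $(\theta,\xi,\eta)$ gives $c(\theta,[\xi,\eta])=0$. The Poincar\'e algebra is spanned by its commutators, so $c(\theta,\xi)=0$. Every two-cocycle on the Poincar\'e algebra is a coboundary \cite{Bargmann}, and we remove it with a $\mu$ that vanishes on $V$ and $\theta$.

Only the restriction of $c$ to $V\times V$ is left. By the identity for $(\xi,v,v')$ it is Lorentz invariant.

\paragraph{Invariant forms.} We need the continuous Lorentz invariant bilinear forms $b$ on $C^\infty(S)$. They are known from the representation theory of $SL(2,\mathbb C)$ \cite{GGV}, and the derivation is short.

By rotation invariance and Schur's lemma, $b(f,g)=\sum_lb_l\oint f_lg_l$, where $f_l$ is the component of angular momentum $l$. Let $x$ be the cosine of the polar angle. The boost $Y=(1-x^2)\partial_x$ acts on the Legendre polynomials as
\be
YP_l=\frac{l(l+1)}{2l+1}\,(P_{l-1}-P_{l+1}),\qquad\text{with}\qquad \oint P_l^2=\frac{4\pi}{2l+1}.
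\ee
The condition $b(YP_l,P_{l+1})+b(P_l,YP_{l+1})=0$ gives $l\,b_{l+1}=(l+2)\,b_l$. Thus $b_0=0$ and $b_l\propto l(l+1)$, so that $b$ is a multiple of $\oint df\wedge*dg$.

This form is symmetric and $c$ is antisymmetric. The $EE$ and $BB$ components of $c$ must therefore vanish, and the $EB$ component is \eqref{new}. It is not a coboundary for $k\ne0$, because coboundaries vanish on the Abelian algebra $V$.

We conclude that \emph{the continuous cohomology $H^2(\mathfrak g,\mathbb R)$ is one dimensional, and every class is realized by \eqref{full} for exactly one value of $k$.}

A spatial reflection acts on $Q^E$ as on a scalar and on $Q^B$ as on a pseudoscalar, so it reverses $k$. Hence no Poincar\'e, duality and parity invariant construction can have a non-trivial central term for smooth parameters. This accounts for its absence in \cite{HT}.

\subsection{The central charge and the photon spectrum}

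At a finite boundary, $k$ changes the dynamics. For \eqref{kappak} we have
\be
w=\tilde w=\cos\alpha-\sin\alpha\,*,\qquad\tan\frac\alpha2=2k .
\ee
The cases $\alpha=0$ and $\alpha=\pi/2$ correspond to closed and co-closed boundary values for the curl operator \cite{HKT}. For non-static fields they are the DB and D$'$B$'$ boundaries of \cite{LS}.

Let $\Sigma$ be the ball of radius $R$. The field $E+iH$ obeys $i\partial_t(E+iH)=\star d(E+iH)$. The modes are thus solutions of $\star du=\lambda u$ with $d(wu)=0$ on $S$. Their frequency is $|\lambda|$ and their helicity is the sign of $\lambda$.

For $\lambda\neq0$ the regular solution with angular momentum $l\ge1$ is
\be
u=\psi_l(\lambda r)\,*dY_{lm}-\psi_l'(\lambda r)\,dY_{lm}-\frac{l(l+1)}{\lambda r^2}\,\psi_l(\lambda r)\,Y_{lm}\,dr .
\ee
Here $\psi_l(x)=xj_l(x)$ solves $\psi_l''=\big(l(l+1)/x^2-1\big)\psi_l$. The form $wu$ is closed on $S$ when its $*dY_{lm}$ component vanishes, which gives
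\be\label{spectrum}
\cos\alpha\;\psi_l(x)+\sin\alpha\;\psi_l'(x)=0,\qquad x=\lambda R .
\ee
At large $|x|$ the roots approach $n\pi+l\pi/2-\alpha$. Relative to $k=0$, the frequencies of the two helicities are shifted by $\mp\alpha/R$.

There is also a new branch. Take $0<k<\frac12$, so that $0<\alpha<\pi/2$. Equation \eqref{spectrum} reads $y_l(x)=-\cot\alpha$, where
\be
y_l(x)=\frac{\psi_l'(x)}{\psi_l(x)}=\frac{l+1}{x}+\sum_{n\ge1}\frac{2x}{x^2-x_{ln}^2}
\ee
and $x_{ln}$ are the positive zeros of $j_l$. The function $y_l$ is odd, and it decreases from $+\infty$ to $-\infty$ on $(0,x_{l1})$. So there is exactly one root $x=-\xi_l$ in $(-x_{l1},0)$.

Debye's expansion \cite[\S10.19(ii)]{DLMF} gives $y_l\big((l+\frac12)v\big)\to\sqrt{1-v^2}/v$ as $l\to\infty$, for fixed $0<v<1$. By monotonicity $\xi_l/l\to\sin\alpha$, and the frequencies are
\be\label{velocity}
\omega_l\sim\frac{4k}{1+4k^2}\,\frac lR\qquad(l\to\infty).
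\ee
The differential equation for $\psi_l$ shows that $y_l>0$ for $0<x\le\sqrt{l(l+1)}$. All other roots therefore have $|x|>\sqrt{l(l+1)}$.

The modes \eqref{velocity} are slower than light and, by the same expansion, exponentially localized at the wall for large $l$. They form a surface photon of a single helicity with velocity $4k/(1+4k^2)$. The case $-\frac12<k<0$ is the mirror image. (Chiral surface waves also occur on Chern--Simons interfaces \cite{Kaloper}.)

\section{Discussion and outlook}\label{sec:disc}

We have shown that the electric and magnetic soft charges can fail to commute while all fields and parameters are smooth. The current algebra of \cite{HSS} arises from a scalar coupling that varies over the sphere. The only central term compatible with Poincar\'e and duality symmetry is instead \eqref{new}.

\paragraph{Quantization of the soft algebra.} Take $k>0$ and use real orthonormal harmonics as parameters. On replacing brackets by commutators, the operators
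\be
a_{lm}=\frac{Q^E_{lm}+iQ^B_{lm}}{\sqrt{2k\,l(l+1)}},\qquad l\ge1,
\ee
obey $[a_{lm},a^\dagger_{l'm'}]=\delta_{ll'}\delta_{mm'}$. Their Fock vacuum has
\be
\langle Q^E_fQ^E_g\rangle=\langle Q^B_fQ^B_g\rangle=\frac k2\oint df\wedge*dg ,
\ee
so it is Lorentz and duality invariant. In any state, $\Delta Q^E_f\,\Delta Q^B_f\ge\frac k2\oint df\wedge*df$. The two soft charges cannot both be sharp for any non-constant $f$.

\paragraph{What fixes the level.} The bulk equations do not determine $\kappa$. At a finite boundary it is a property of the wall, and \eqref{spectrum} shows that $k$ has effects which no redefinition of the charges removes. At null infinity it labels a choice of corner term that local radiative observables do not detect. We do not claim that scattering in QED selects $k\neq0$, and parity invariance selects $k=0$.

\paragraph{Scope.} Like the conditions of \cite{BLW,soft}, the action \eqref{action} singles out a time direction on the wall. The algebra \eqref{algebra} was derived with matter and non-linear terms, but well-posedness and the construction at null infinity were established only for the free field. The multivalued parameter $\ln z$ of \cite{HSS} is not among our symmetries.

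\paragraph{Extension to higher forms and gravity.} The boundary term in \eqref{action} makes sense for forms of any degree. For $(p+1)$-form potentials in $2p+4$ dimensions the choice \eqref{kappak} is again conformally invariant on the sphere. It would be interesting to work out this case, and the analogous corner term for supertranslations and their duals.

\appendix
\section{Boundary integrals for fields of finite energy}\label{app}

Let $\sT$ be the space of one-forms $a$ on $S$ with $a,da\in H^{-1/2}(S)$, equipped with the graph norm. We use two standard results.

\paragraph{Traces \cite{Nedelec,HKT}.} The pullback to $S$ extends to a continuous surjection $\sH\to\sT$. The pairing $\oint a\wedge b$ extends continuously to $\sT\times\sT$, and it is the distributional pairing when one factor is smooth. For $A,C\in\sH$,
\be\label{green}
\int_\Sigma(dA\wedge C-A\wedge dC)=\oint A\wedge C .
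\ee

\paragraph{Friedrichs' lemma \cite[Ch.~II, \S7]{Taylor}.} There are smoothing operators $J_\epsilon$ on the forms on $S$ such that $J_\epsilon a\to a$ and $[P,J_\epsilon]a\to0$ in $H^s$. This holds for every $a\in H^s$ and every first order differential operator $P$ with smooth coefficients.

\paragraph{Two identities.} Let $w$ be a smooth field of linear maps, and suppose that $a$, $wa$, $b$ and $w^\dagger b$ all lie in $\sT$. Friedrichs' lemma with $P=d$ and $P=d\circ w$ shows that $J_\epsilon a\to a$ and $wJ_\epsilon a\to wa$ in $\sT$. Since $\oint wJ_\epsilon a\wedge b=\oint J_\epsilon a\wedge w^\dagger b$, the limit gives
\be\label{adj}
\oint wa\wedge b=\oint a\wedge w^\dagger b .
\ee
Next, a closed $a\in\sT$ equals $d\Lambda$ for some $\Lambda\in H^{1/2}(S)$, because $S$ is a sphere. Approximating $\Lambda$ by smooth functions gives
\be\label{cc}
\oint a\wedge b=0\qquad\text{for closed }a,b\in\sT .
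\ee

\paragraph{Skew-adjointness of $M$.} The domain \eqref{M} contains all smooth forms supported away from $S$, so it is dense. For $U,U'\in\sH^2$, with $M$ understood as a differential expression, \eqref{green} gives
\be\label{bdry}
(MU,U')+(U,MU')=-\oint(E\wedge H'+E'\wedge H).
\ee
Let $U,U'\in\operatorname{Dom}M$. Since $w^\dagger\tilde w=1$, equations \eqref{adj} and \eqref{cc} give $\oint E\wedge H'=\oint wE\wedge\tilde wH'=0$. In the same way $\oint E'\wedge H=0$. Thus $M$ is skew-symmetric.

Now let $U'\in\operatorname{Dom}M^*$. Testing against forms supported away from $S$ shows that $U'\in\sH^2$ and that $M^*$ acts as $-M$. The right side of \eqref{bdry} must then vanish for every $U\in\operatorname{Dom}M$.

For any smooth function $\Phi$ on $S$, choose $H=0$ and a smooth $E$ with boundary value $w^{-1}d\Phi$. This gives $\oint d\Phi\wedge\tilde wH'=0$, so $\tilde wH'$ is closed. Choosing $E=0$ and a smooth $H$ with boundary value $w^\dagger d\Phi$ shows that $wE'$ is closed. Hence $U'\in\operatorname{Dom}M$, and $M^*=-M$.

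\end{document}
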